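\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\D}{\mathbb D}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\La}{\Lambda}
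\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Ringel--Hall algebras of Calabi--Yau 3-folds\\ and the trace of monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be the category of coherent sheaves on a complex projective Calabi--Yau 3-fold. Joyce showed that the Euler characteristic defines a {\it Lie algebra morphism} $\Psi^\Om$ on the virtual indecomposables in the Ringel--Hall algebra of $\A$. We prove that $\Psi^\Om$ is the classical limit of an {\it algebra morphism} from the whole Ringel--Hall algebra to a quantum torus over $\Q(z)$, just as it is for curves and quivers. The same holds for quivers with potential.

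The lift is the case $m=1$ of a family of algebra morphisms $\Phi_m$, defined by the trace of the $m^{\rm th}$ power of the monodromy on the Donaldson--Thomas sheaf. The known case $m=0$ lifts the Behrend-weighted morphism of Joyce and Song. We deduce refinements of Joyce's invariants counting semistable objects, and a multiple cover formula for them in the quiver case. Under Joyce's numerical hypothesis alone, and also in positive characteristic, we lift $\Psi^\Om$ modulo $(z+1)^2$.
\end{abstract}

\section{Introduction}
\label{s1}

The {\it Ringel--Hall algebra} $\cH$ of an abelian category $\A$ is spanned by algebraic families of objects of $\A$, and its product records extensions. Identities in $\cH$ become identities between invariants once we have a morphism from $\cH$ to an explicit algebra. Joyce \cite[\S 6]{J2} constructed such morphisms in two situations.

If $\Ext^i$ vanishes on $\A$ for $i>1$, the virtual Poincar\'e polynomial gives an {\it algebra morphism} from $\cH$ to a quantum torus over $\Q(z)$. Restricting to virtual indecomposables and setting $z=-1$ gives a {\it Lie algebra morphism} $\Psi^\Om$, which sends a family to its Euler characteristic. If $\A=\coh(P)$ for a Calabi--Yau 3-fold $P$, the virtual Poincar\'e polynomial is no longer multiplicative, but $\Psi^\Om$ is still a Lie algebra morphism \cite[Th.~6.12]{J2}. So in this case there is a classical limit with no algebra morphism above it.

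Later work found an algebra morphism above a different classical limit.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Joyce and Song \cite{JS} weighted the Euler characteristic by the {\it Behrend function} \cite{Be}, and obtained a second Lie algebra morphism $\tilde\Psi$. Bridgeland \cite[\S 5]{Bri} treats $\Psi^\Om$ and $\tilde\Psi$ in parallel, as Poisson morphisms attached to the signs $+1$ and $-1$.
\item Kontsevich and Soibelman \cite{KS1} proposed an algebra morphism weighted by {\it vanishing cycles}, whose Euler characteristic limit is $\tilde\Psi$. Its ingredients are now theorems: the Donaldson--Thomas sheaf \cite{BBDJS,BBBJ}, orientation data \cite{JU}, and the integral identity \cite{Le,Bu,KPS,De}.
\end{itemize}
The Behrend function takes values other than $\pm1$, so no change of signs turns $\tilde\Psi$ into $\Psi^\Om$. As far as we know, no lift of $\Psi^\Om$ has been constructed for Calabi--Yau 3-folds.

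Our main result, Theorem \ref{main}, supplies one. {\it For every complex projective Calabi--Yau $3$-fold, and every quiver with potential, there is a $\Q(z)$-algebra morphism $\Phi_1$ from the whole of\/ $\cH$ to the quantum torus whose classical limit is exactly $\Psi^\Om$.} It belongs to a family $\Phi_m$, $m\in\Z$, in which $\Phi_0$ has limit $\tilde\Psi$. For $m\ge 2$ the limits are further Lie algebra morphisms.

Here is the idea. Vanishing cycles carry a monodromy operator $T$, and the trace of $T^m$ is additive and multiplicative, as the dimension is. So we may use it to turn the Kontsevich--Soibelman construction into numbers. By a theorem of A'Campo \cite{AC}, the Lefschetz number of the monodromy at any critical point is zero. It follows that the supertrace of $T$ on {\it every} stalk of the Donaldson--Thomas sheaf is 1, however singular the moduli stack is.

The deep inputs are thus the results of other authors, which we state in \S\ref{s2}; our contribution in \S\ref{s3} is this way of combining them. Lefschetz numbers of powers of the monodromy were studied by Denef and Loeser \cite{DL}, and Jiang \cite{Ji} uses them to study values of the Behrend function. Davison and Meinhardt \cite{DM1} computed Donaldson--Thomas invariants with nontrivial monodromy.

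Section \ref{s4} applies the $\Phi_m$ to the invariants $J^\al(\tau)$ of \cite{J4}. Our main theorem does not reach the full generality of \cite[Th.~6.12]{J2}, which needs only a numerical condition on $\A$, and allows positive characteristic and invariants other than the Euler characteristic. In \S\ref{s5} we use Verdier duality to gain one order in these directions. Whether a complete lift exists there remains open.

\section{Background material}
\label{s2}

The ground field $\K$ is $\C$, except in \S\ref{s5}. Throughout, $\A$ is either $\coh(P)$ for a projective scheme $P$, or the category of finite-dimensional representations of a quiver with relations. Write $\fM=\coprod_\al\fM^\al$ for its moduli stack of objects, decomposed by classes $\al\in K(\A)$ as in \cite[\S 3.2]{J2}. Set $e(X,Y)=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$. We always assume the hypothesis of \cite[Th.~6.12]{J2}: there is a biadditive $\bar\chi:K(\A)\times K(\A)\to\Z$ with
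\begin{equation}
e(X,Y)-e(Y,X)=\bar\chi([X],[Y])\quad\text{for all $X,Y\in\A$.}
\label{num}
\end{equation}

\subsection{Stack algebras}
\label{s21}

We use the coefficients of \cite[Ex.~2.12]{J2}. So $\La=\Q(z)$, $\Up(U)$ is the virtual Poincar\'e polynomial of a variety $U$, and $\ell=\Up(\mathbb A^1)=z^2$. The subring $\La^\circ\subset\La$ consists of the functions with no pole at $z=\pm1$. Let $\pi:\La^\circ\to\Om=\Q$ be evaluation at $z=-1$, so that $\Theta=\pi\circ\Up$ is the Euler characteristic $\chi$.

\begin{dfn}
Write $\cH$ for the algebra $\underline{\rm SF}(\fM,\Up,\La)$ of \cite[Def.s 2.15 \& 5.1]{J2}. As a $\La$-module it is generated by symbols $[\fR]$, one for each morphism $\rho:\fR\to\fM$ from a finite type stack with affine stabilizers. The relations are:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $[\fR]=[\mathfrak S]+[\fR\setminus\mathfrak S]$ for $\mathfrak S\subseteq\fR$ closed;
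\item[(ii)] $[\fR\times F]=\Up(F)[\fR]$ for a variety $F$, where $\fR\times F$ maps to $\fM$ through $\fR$;
\item[(iii)] $[\fR]=\Up(G)^{-1}[U]$ if $\fR\cong[U/G]$ for a variety $U$ and a special group $G$.
\end{itemize}
Here varieties are quasiprojective, and {\it special\/} means that principal $G$-bundles are Zariski locally trivial. Every $\fR$ is stratified by quotients as in (iii), by \cite[Prop.~3.5.9]{Kr}. So $\cH$ is spanned by the classes $[U]$ of varieties mapping to some $\fM^\al$.

Let $\fE^{\al,\be}$ be the stack of exact sequences $0\to X\to Z\to Y\to 0$ with $[X]=\al$ and $[Y]=\be$. Let $p:\fE^{\al,\be}\to\fM^\al\times\fM^\be$ and $q:\fE^{\al,\be}\to\fM^{\al+\be}$ send a sequence to $(X,Y)$ and $Z$. For $U\to\fM^\al$ and $V\to\fM^\be$, the product $[U]*[V]$ is the class of $(U\times V)\times_{\fM^\al\times\fM^\be}\fE^{\al,\be}$, mapped to $\fM$ by $q$.
\label{hall}
\end{dfn}

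By \cite[Prop.~5.14]{J2}, there is a finite stratification $U\times V=\coprod_iW_i$ such that over $W_i$ this fibre product is $W_i\times[E^1_i/E^0_i]$. Here $E^0_i\cong\Hom(Y,X)$ and $E^1_i\cong\Ext^1(Y,X)$ are vector spaces, and $E^0_i$ acts trivially. Therefore
\begin{equation}
[U]*[V]=\textstyle\sum_i\ell^{-\dim E^0_i}\,[W_i\times E^1_i].
\label{prod}
\end{equation}

Write $\cL^\circ$ and $\cL^\Om$ for the Lie algebras of {\it virtual indecomposables} $\overline{\rm SF}{}^{\rm ind}_{\rm al}(\fM,\Up,\La^\circ)$ and $\overline{\rm SF}{}^{\rm ind}_{\rm al}(\fM,\Theta,\Om)$ of \cite[\S 5.2]{J2}. We need only the following facts, from \cite[Rem.~6.5(a) and the proofs of Th.s 5.17 \& 6.12]{J2}.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item They are spanned, over $\La^\circ$ and $\Om$ respectively, by elements $\an U$ represented by morphisms $U\times[\Spec\K/\K^\times]\to\fM^\al$, with $U$ a variety and $\al\ne0$.
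\item There is a $\La^\circ$-linear Lie algebra morphism $\Pi:\cL^\circ\to\cH$ with $\Pi\an U=(\ell-1)^{-1}[U]$.
\item There is a surjective Lie algebra morphism $\bar\Pi:\cL^\circ\to\cL^\Om$ with $\bar\Pi(\lambda\an U)=\pi(\lambda)\an U$.
\end{itemize}

\subsection{Explicit algebras and the morphism $\Psi^\Om$}
\label{s22}

\begin{dfn}
Let $\wp=\pm z$ be a square root of $\ell$. The {\it quantum torus} $A_\wp$ has a $\La$-basis $a^\al$, indexed by the classes of objects of $\A$, and product
\[
a^\al\star a^\be=\wp^{\,n}a^{\al+\be},\qquad n=\bar\chi(\al,\be).
\]
It is the algebra $A(\A,\La,\frac12\bar\chi)$ of \cite[\S 6.2]{J2}, with $\ell^{1/2}=\wp$. Let $B_\wp$ be the $\La^\circ$-span of the elements $b^\al=(\ell-1)^{-1}a^\al$ for $\al\ne0$. It is a Lie subalgebra of $A_\wp$, as
\begin{equation}
[b^\al,b^\be]=\frac{\wp^{\,n}-\wp^{-n}}{\ell-1}\,b^{\al+\be}.
\label{brk}
\end{equation}
For $\varepsilon=\pm1$, let $C_\varepsilon$ be the Lie algebra with $\Q$-basis $c^\al$, $\al\neq0$, and bracket $[c^\al,c^\be]=\varepsilon^nn\,c^{\al+\be}$. The coefficient in \eqref{brk} is $\wp^{-n}(\ell^n-1)/(\ell-1)$. Hence $\lambda b^\al\mapsto\pi(\lambda)c^\al$ is a Lie algebra morphism $\pi:B_\wp\to C_{\pi(\wp)}$, the {\it classical limit}.
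\end{dfn}

The Lie algebra $C_{+1}$ is $C^{\rm ind}(\A,\Om,\frac12\bar\chi)$ in \cite{J2}. This is the theorem we shall improve.

\begin{thm}[{\cite[Th.~6.12]{J2}}]
There is a Lie algebra morphism $\Psi^\Om:\cL^\Om\to C_{+1}$ with $\Psi^\Om\an U=\Theta(U)c^\al$ for $U\to\fM^\al$.
\end{thm}

For a constructible function $\nu$ on $U$, write $\chi(U,\nu)=\sum_cc\,\chi(\nu^{-1}(c))$. The Joyce--Song morphism $\tilde\Psi:\cL^\Om\to C_{-1}$ of \cite[\S 5.3]{JS} sends $\an U$ to $\chi(U,\rho^*\nu_\fM)c^\al$, where $\rho:U\to\fM^\al$ is the given map and $\nu_\fM$ is the Behrend function.

\subsection{Monodromic mixed Hodge modules}
\label{s23}

We use complexes of {\it monodromic mixed Hodge modules}. See \cite[\S 7]{KS2} and \cite[\S 2.1]{DM2} for these on varieties, and \cite{De} for stacks. They have the following standard properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(H1)] There are functors $f^*$, $f_!$ and $\boxtimes$, with base change, the K\"unneth formula, and the exact triangle of an open-closed decomposition.
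\item[(H2)] Each object has an underlying constructible complex of $\Q$-vector spaces with a natural quasi-unipotent automorphism $T$, the {\it monodromy}. Both are compatible with $f^*$ and $f_!$. By the Thom--Sebastiani theorem, $T$ acts on $F\boxtimes F'$ as $T\otimes T$. Ordinary mixed Hodge modules are monodromic ones with $T=1$.
\item[(H3)] Over a point, each monodromic mixed Hodge structure has a weight filtration by subobjects. The functor $\gr^W$ is exact and commutes with tensor products.
\item[(H4)] A regular function $f$ on a smooth variety has a {\it vanishing cycle complex} $\phi_f$ on $\Crit(f)$. Its stalk at $r$ is $H^*(B_r,F_r;\Q)$, where $B_r$ is a small ball and $F_r\subset B_r$ is the Milnor fibre of $f-f(r)$. On it $T$ acts by the Milnor monodromy $h_r$. If $f$ is constant near $r$ then $F_r$ is empty.
\item[(H5)] The object $\bL=H^*_c(\mathbb A^1)$ has the invertible square root $\bL^{1/2}=\phi_{x^2}$. This is one-dimensional, of degree 1 and weight 1, with $T=-1$.
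\end{itemize}
Some conventions replace $T$ by $T^{-1}$. This changes no trace below, as $T$ is rational and its eigenvalues are roots of unity.

For an endomorphism $g$ of a graded vector space $H$, write $\STr(g\,|\,H)=\sum_i(-1)^i\Tr(g\,|\,H^i)$.

\begin{thm}[A'Campo \cite{AC}]
Let $r$ be a critical point, not necessarily isolated, of a holomorphic function on a complex manifold. Then $\STr(h_r\,|\,H^*(F_r;\Q))=0$.
\label{acampo}
\end{thm}

\subsection{Donaldson--Thomas sheaves}
\label{s24}

The next assumption is in force in \S\ref{s3} and \S\ref{s4}.

\begin{ass}
$\K=\C$, and $\A$ is one of:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $\coh(P)$ for a smooth projective 3-fold $P$ with trivial canonical bundle, with $\bar\chi$ the Euler form;
\item[(b)] the finite-dimensional modules over the Jacobi algebra of a quiver with potential $(Q,W)$, with $\bar\chi(\al,\be)=\chi_Q(\al,\be)-\chi_Q(\be,\al)$ for $\chi_Q$ the Euler form of $Q$.
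\end{itemize}
Equation \eqref{num} holds by Serre duality in (a), and by \cite[Th.~7.6]{JS} in (b).
\label{ass}
\end{ass}

\begin{thm}[\cite{BBDJS,BBBJ,JU,De}]
Under Assumption \ref{ass} there is a monodromic mixed Hodge module $\cP$ on $\fM$, equal to $\Q$ on the point $\fM^0$, such that:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm(A)] $\fM$ is covered by smooth morphisms $s:\Crit(f)\to\fM$, for regular functions $f$ on smooth varieties $N$, with
\[
s^*\cP\cong\phi_f\otimes\bL^{(d-\dim N)/2}\otimes\mathcal Q.
\]
Here $d$ is the relative dimension of $s$, and $\mathcal Q$ is the rank one local system of a principal $\Z/2$-bundle, on which $T=1$.
\item[\rm(B)] On $\fM^\al\times\fM^\be$ we have $p_!\,q^*\cP\cong(\cP\boxtimes\cP)\otimes\bL^{\bar\chi(\al,\be)/2}$.
\end{itemize}
\label{dt}
\end{thm}

We explain where this is found. In case (a), Joyce and Upmeier \cite[\S 4]{JU} construct an orientation of $\fM$ compatible with direct sums. It determines a sheaf $\cP$ satisfying (A), by \cite[Th.~6.9]{BBDJS} and \cite[Th.~4.8]{BBBJ}, which is made into a Hodge module on the stack in \cite{De}.

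Part (B) is Descombes' hyperbolic localization theorem \cite[Th.~1.2]{De} for two-step filtrations, combined with Thom--Sebastiani as explained after \cite[Th.~1.5]{De}. For perverse sheaves it is also in \cite{KPS}. The exponent of $\bL^{1/2}$ is the rank of the attracting part $R\Hom(Y,X)[1]$ of the tangent complex, which is $-\bar\chi(\be,\al)=\bar\chi(\al,\be)$. We need no associativity for the isomorphisms in (B), so strong orientation data is not required.

In case (b) one takes $\cP=\phi_{\Tr W}\otimes\bL^{\chi_Q(\al,\al)/2}$ on $\fM^\al$, and (B) is the same theorem for a global critical locus.

\section{Algebra morphisms from traces of monodromy}
\label{s3}

Fix $m\in\Z$, and set $\wp_m=(-1)^mz$ and $\varepsilon_m=\pi(\wp_m)=(-1)^{m+1}$. We define a linear map $I_m:\cH\to\La$ in \S\ref{s31}, make it into an algebra morphism in \S\ref{s32}, and find its classical limit in \S\ref{s33}.

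\subsection{Twisted virtual Poincar\'e polynomials}
\label{s31}

\begin{dfn}
For a bounded complex $H$ of monodromic mixed Hodge structures, with cohomology objects $H^i$, define
\[
\Up_m(H)=\sum_{i,k\in\Z}(-1)^i\Tr\bigl(T^m\,|\,\gr^W_kH^i\bigr)(-z)^k.
\]
The traces are rational sums of roots of unity, so $\Up_m(H)\in\Z[z^{\pm1}]$. For a variety $U$ with a morphism $\rho:U\to\fM$, define $I_m(U)=\Up_m\bigl(H^*_c(U,\rho^*\cP)\bigr)$.
\end{dfn}

\begin{lem}
$\Up_m$ is additive in exact triangles and multiplicative under tensor products. Also $\Up_m(H^*_c(F))=\Up(F)$ for every variety $F$, and
\begin{equation}
\Up_m(\bL^{1/2})=\wp_m,\qquad \pi\bigl(\Up_m(H)\bigr)=\STr(T^m\,|\,H).
\label{ups}
\end{equation}
\label{lem}
\end{lem}

\begin{proof}
Apply $\gr^W_k$ to the long exact sequence of a triangle. The result is exact by (H3) and commutes with $T$ by (H2), which gives additivity. By (H2) and (H3), $\gr^W(H\otimes H')\cong\gr^WH\otimes\gr^WH'$ with $T^m$ acting as $T^m\otimes T^m$, which gives multiplicativity. On $H^*_c(F)$ we have $T=1$, and the formula is the definition of $\Up(F)$. By (H5), $\Up_m(\bL^{1/2})=(-1)(-1)^m(-z)=\wp_m$. The last equation holds because $-z=1$ at $z=-1$.
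\end{proof}

\begin{prop}
$[U]\mapsto I_m(U)$ extends uniquely to a $\La$-linear map $I_m:\cH\to\La$.
\label{ext}
\end{prop}

\begin{proof}
By (H1) and Lemma \ref{lem}, $I_m$ is additive over stratifications of $U$, and $I_m(U\times F)=\Up(F)I_m(U)$. Hence $I_m(U')=\Up(G)I_m(U)$ whenever $U'\to U$ is a principal bundle for a special group $G$.

Given $\fR\to\fM$, stratify $\fR$ by quotients $[U_i/G_i]$ with $G_i$ special, and set $I_m(\fR)=\sum_iI_m(U_i)/\Up(G_i)$. Suppose a stratum has two presentations $[U/G]\cong[U'/G']$. The fibre product $U''$ of $U$ and $U'$ over it is a principal $G'$-bundle over $U$ and a principal $G$-bundle over $U'$. So $\Up(G')I_m(U)=I_m(U'')=\Up(G)I_m(U')$, and the two presentations give the same value. Refining the stratification does not change the sum, and any two stratifications have a common refinement. Thus $I_m(\fR)$ is well-defined.

Relations (i)--(iii) of Definition \ref{hall} now follow by choosing stratifications adapted to them. The extension is unique as the $[U]$ span $\cH$.
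\end{proof}

\subsection{The algebra morphisms $\Phi_m$}
\label{s32}

For $f\in\cH$, write $f^\al$ for the component of $f$ supported on $\fM^\al$. Define
\[
\Phi_m:\cH\longrightarrow A_{\wp_m},\qquad \Phi_m(f)=\textstyle\sum_\al I_m(f^\al)\,a^\al.
\]

\begin{thm}
Let Assumption \ref{ass} hold. Then $\Phi_m$ is a $\La$-algebra morphism for every $m\in\Z$.
\label{alg}
\end{thm}

\begin{proof}
As $\cP=\Q$ on $\fM^0$, the identity maps to $a^0$. By bilinearity it remains to compute $I_m([U]*[V])$ for varieties $U\to\fM^\al$ and $V\to\fM^\be$. Use the notation of \eqref{prod}, and omit pullbacks from the notation for sheaves.

The map $g:W_i\times E^1_i\to W_i\times[E^1_i/E^0_i]$ is a principal bundle for the vector group $E^0_i$. So $g_!g^*F\cong F\otimes\bL^{\dim E^0_i}$ for every $F$. With base change along $W_i\to\fM^\al\times\fM^\be$, this gives
\[
H^*_c(W_i\times E^1_i,\cP)\cong H^*_c(W_i,p_!\,q^*\cP)\otimes\bL^{\dim E^0_i}.
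\]
Apply $\Up_m$ and substitute into \eqref{prod}. The powers of $\ell$ cancel, and
\begin{align*}
I_m([U]*[V])&=\textstyle\sum_i\Up_m\bigl(H^*_c(W_i,p_!\,q^*\cP)\bigr)
=\Up_m\bigl(H^*_c(U\times V,p_!\,q^*\cP)\bigr)\\
&=\Up_m\bigl(H^*_c(U,\cP)\otimes H^*_c(V,\cP)\otimes\bL^{\bar\chi(\al,\be)/2}\bigr)\\
&=\wp_m^{\,\bar\chi(\al,\be)}I_m(U)\,I_m(V).
\end{align*}
The second step is additivity, the third is Theorem \ref{dt}(B) with the K\"unneth formula, and the fourth is Lemma \ref{lem}. Hence $\Phi_m([U]*[V])=\Phi_m([U])\star\Phi_m([V])$.
\end{proof}

\subsection{Classical limits and Lie algebra morphisms}
\label{s33}

Define $\nu_m:\fM(\C)\to\Z$ by $\nu_m(x)=\STr(T^m\,|\,\cP_x)$, where $\cP_x$ is the stalk at $x$.

\begin{prop}
The function $\nu_m$ is locally constructible, and $\pi(I_m(U))=\chi(U,\rho^*\nu_m)$ for every variety $U$ and morphism $\rho:U\to\fM$.
\label{spec}
\end{prop}

\begin{proof}
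Let $F^j$ be the $j^{\rm th}$ cohomology sheaf of the constructible complex underlying $\rho^*\cP$, tensored with $\C$. It is a finite direct sum of the generalized eigensheaves $F^j_\lambda$ of $T$, and each of these is constructible. So
\[
\nu_m(\rho(u))=\textstyle\sum_{j,\lambda}(-1)^j\lambda^m\dim(F^j_\lambda)_u
\]
is a constructible function of $u$. Taking $U$ to run over a smooth cover of $\fM$ proves the first claim.

The spectral sequence $H^i_c(U,F^j)\Rightarrow H^{i+j}_c(U,\rho^*\cP)\otimes\C$ commutes with $T$, and the only eigenvalue of $T$ on $H^i_c(U,F^j_\lambda)$ is $\lambda$. So \eqref{ups} gives
\[
\pi(I_m(U))=\textstyle\sum_{j,\lambda}(-1)^j\lambda^m\sum_i(-1)^i\dim H^i_c(U,F^j_\lambda).
\]
The Euler characteristic of a local system on a complex variety is its rank times that of the variety. Stratifying $U$, the inner sum is therefore $\chi(U,u\mapsto\dim(F^j_\lambda)_u)$. The result follows.
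\end{proof}

The next proposition is the key point.

\begin{prop}
In a chart as in Theorem {\rm\ref{dt}(A)}, for $r\in\Crit(f)$ we have
\begin{equation}
\nu_m(s(r))=\varepsilon_m^{\,d-\dim N}\Bigl(1-\STr\bigl(h_r^m\,|\,H^*(F_r;\Q)\bigr)\Bigr).
\label{local}
\end{equation}
Hence $\nu_0$ is the Behrend function $\nu_\fM$, and $\nu_1$ is identically $1$.
\label{one}
\end{prop}

\begin{proof}
The stalk of $s^*\cP$ at $r$ is a tensor product of three factors, and the supertrace is multiplicative. The factor $\mathcal Q_r$ contributes 1. The factor $\bL^{(d-\dim N)/2}$ contributes $\varepsilon_m^{\,d-\dim N}$ by \eqref{ups}. The factor $(\phi_f)_r$ contributes the bracket in \eqref{local}, by (H4) and the long exact sequence of the pair $(B_r,F_r)$.

For $m=0$, \eqref{local} is $(-1)^{d-\dim N}(1-\chi(F_r))$. This is the Milnor fibre formula for $\nu_\fM$, as in \cite{Be} and \cite[\S 4.1--\S 4.2]{JS}. For $m=1$ we have $\varepsilon_1=1$, and the supertrace in \eqref{local} is zero by Theorem \ref{acampo}. As the charts cover $\fM$, we get $\nu_1\equiv1$.
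\end{proof}

Define a linear map $\Psi^\Om_m:\cL^\Om\to C_{\varepsilon_m}$ by
\[
\Psi^\Om_m\an U=\chi(U,\rho^*\nu_m)\,c^\al\quad\text{for $\rho:U\to\fM^\al$.}
\]
To see that it is well-defined, identify $C_{+1}$ and $C_{-1}$ as vector spaces. Then $\Psi^\Om_m(f)=\sum_cc\,\Psi^\Om(f_c)$, where $f_c$ is the restriction of the stack function $f$ to the locally constructible set $\nu_m^{-1}(c)$. Here is our main result.

\begin{thm}
Let $\A$ be the category of coherent sheaves on a complex projective Calabi--Yau $3$-fold, or of finite-dimensional modules over a Jacobi algebra, as in Assumption \ref{ass}. Then for each $m\in\Z$, the algebra morphism $\Phi_m$ fits into a commutative diagram of Lie algebra morphisms
\[
\xymatrix@C=45pt@R=20pt{
\cH\ar[d]_{\Phi_m} & \cL^\circ\ar[l]_{\Pi}\ar[r]^{\bar\Pi}\ar[d]^{\Phi_m\circ\Pi} & \cL^\Om\ar[d]^{\Psi^\Om_m}\\
A_{\wp_m} & B_{\wp_m}\ar[l]_{\supset}\ar[r]^{\pi} & C_{\varepsilon_m}.}
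\]
Moreover $\Psi^\Om_1=\Psi^\Om$ and $\Psi^\Om_0=\tilde\Psi$. In particular, Joyce's Lie algebra morphism $\Psi^\Om$ is the classical limit of the $\La$-algebra morphism $\Phi_1:\cH\to A_{-z}$.
\label{main}
\end{thm}

\begin{proof}
For $\rho:U\to\fM^\al$ we have
\[
\Phi_m\circ\Pi\an U=(\ell-1)^{-1}I_m(U)\,a^\al=I_m(U)\,b^\al,
\]
and $I_m(U)\in\Z[z^{\pm1}]\subset\La^\circ$. The $\an U$ span $\cL^\circ$, so $\Phi_m\circ\Pi$ maps into $B_{\wp_m}$. It is a Lie algebra morphism by Theorem \ref{alg}. This gives the left square.

The right square commutes on each $\an U$ by Proposition \ref{spec}, and so on all of $\cL^\circ$. Thus $\Psi^\Om_m\circ\bar\Pi$ is a Lie algebra morphism. Since $\bar\Pi$ is a surjective Lie algebra morphism, $\Psi^\Om_m$ is one too. Proposition \ref{one} identifies $\Psi^\Om_1$ and $\Psi^\Om_0$.
\end{proof}

\begin{rem}
{\bf(a)} For a quiver with $W=0$ we have $I_m(U)=\wp_m^{\,\chi_Q(\al,\al)}\Up(U)$. Then $\Phi_m$ is the morphism $\Phi^\La$ of \cite[Th.~6.4]{J2}, written in the basis $\tilde a^\al$ of \cite[Rem.~6.5(b)]{J2}. So Theorem \ref{main} extends the hereditary case for quivers.

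\noindent{\bf(b)} Joyce \cite[\S 6.6]{J2} explains that \eqref{num} cannot make the maps defined by $\Up(U)$ into algebra morphisms. This does not conflict with Theorem \ref{main}. The polynomial $I_1(U)$ agrees with $\Up(U)$ at $z=-1$, but in general it depends on the singularities of $\fM$ along the image of $U$.
\end{rem}

\section{Invariants counting semistable objects}
\label{s4}

\subsection{Refinements of the invariants $J^\al(\tau)$}

Let $\tau$ be Gieseker stability in case (a) of Assumption \ref{ass}, or a slope stability condition in case (b). Write $\fM^\al_{\rm ss}(\tau)\subseteq\fM^\al$ for the semistable locus, and set
\begin{equation}
\bar\epsilon^\al(\tau)=\sum_{\substack{\al_1+\cdots+\al_k=\al\\ \al_i\ne0,\ \tau(\al_i)=\tau(\al)}}\frac{(-1)^{k-1}}{k}\,[\fM^{\al_1}_{\rm ss}(\tau)]*\cdots*[\fM^{\al_k}_{\rm ss}(\tau)].
\label{eps}
\end{equation}
By \cite[Th.~8.7]{J3} this stack function is virtually indecomposable, so it defines elements of $\cL^\circ$ and $\cL^\Om$. The invariants of \cite{J4} and \cite{JS} are given by $\Psi^\Om(\bar\epsilon^\al(\tau))=J^\al(\tau)c^\al$ and $\tilde\Psi(\bar\epsilon^\al(\tau))=-\overline{DT}{}^\al(\tau)c^\al$. Define $J^\al_m(\tau;z)\in\La$ by
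\[
\Phi_m(\bar\epsilon^\al(\tau))=J^\al_m(\tau;z)\,b^\al.
\]
Theorems \ref{alg} and \ref{main} give at once:

\begin{cor}
$J^\al_m(\tau;z)$ lies in $\La^\circ$, with $J^\al_1(\tau;-1)=J^\al(\tau)$ and $J^\al_0(\tau;-1)=-\overline{DT}{}^\al(\tau)$. Any finite identity
\[
\bar\epsilon^\al(\tilde\tau)=\textstyle\sum u(\al_1,\ldots,\al_k)\,\bar\epsilon^{\al_1}(\tau)*\cdots*\bar\epsilon^{\al_k}(\tau)
\]
in $\cH$ with $\al_1+\cdots+\al_k=\al$ and rational coefficients, such as a change of stability formula from {\rm\cite{J4}}, implies
\[
J^\al_m(\tilde\tau;z)=\sum u(\al_1,\ldots,\al_k)\,\frac{\wp_m^{\,\sum_{i<j}\bar\chi(\al_i,\al_j)}}{(\ell-1)^{k-1}}\prod_{i=1}^kJ^{\al_i}_m(\tau;z).
\]
\end{cor}

So on a Calabi--Yau 3-fold the unweighted invariants $J^\al(\tau)$ have refinements which obey the same transformation laws as for curves and quivers.

\subsection{A multiple cover formula for quivers}

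Now let $\A$ come from a quiver with potential $(Q,W)$. Suppose $\Tr W$ vanishes at each of its critical points, as it does when $W$ is homogeneous. Fix a slope, let $S$ be the set of nonzero dimension vectors of that slope, and suppose $\bar\chi$ vanishes on $S\times S$. The cohomological integrality theorem of Davison and Meinhardt \cite[Th.~A]{DM2}, in its dual form, is an isomorphism
\begin{equation}
\bigoplus_{\al\in S\cup\{0\}}H^*_c\bigl(\fM^\al_{\rm ss}(\tau),\cP\bigr)\cong\Sym\Bigl(\bigoplus_{\al\in S}V_\al\otimes\bigoplus_{j\ge1}\bL^{-j}\Bigr)
\label{dm}
\end{equation}
of monodromic mixed Hodge structures, graded by $\al$ and by cohomological degree. Here $\Sym$ obeys the Koszul sign rule, and $V_\al$ is $\bL^{1/2}$ times the compactly supported BPS cohomology. It is finite-dimensional, and is zero if $Q$ has no stable representation of dimension $\al$.

\begin{thm}
In this situation, for $\al\in S$ we have
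\begin{equation}
J^\al(\tau)=\sum_{k\ge1,\ k\mid\al}\frac1{k^2}\STr\bigl(T^k\,|\,V_{\al/k}\bigr).
\label{mc}
\end{equation}
The same formula with $T^{mk}$ in place of\/ $T^k$ gives $J^\al_m(\tau;-1)$.
\end{thm}

\begin{proof}
Expand elements of $\La$ as Laurent series in $z^{-1}$. Let $g$ act on $\gr^W_i$ by $(-z)^iT^m$, so that $\Up_m$ is the supertrace of $g$ on $\gr^W$. Write $\fM^\al_{\rm ss}(\tau)=[R/G]$, with $G$ a product of general linear groups. As $G$ is connected, the Leray spectral sequence of $[R/G]\to[\Spec\C/G]$ shows that the supertrace of $g$ on $H^*_c([R/G],\cP)$ is $I_m(R)/\Up(G)=I_m(\fM^\al_{\rm ss}(\tau))$.

The $a^\al$ for $\al\in S$ commute. By \eqref{eps} and Theorem \ref{alg}, $\sum_{\al\in S}J^\al_m(\tau;z)b^\al$ is therefore the logarithm of the generating series of supertraces of $g$ on the left side of \eqref{dm}. On the right side we use the identity $\log\STr(g\,|\,\Sym V)=\sum_{k\ge1}\frac1k\STr(g^k\,|\,V)$. Since $g^k$ has supertrace $(\ell^k-1)^{-1}$ on $\bigoplus_{j\ge1}\bL^{-j}$, comparing coefficients of $a^\al$ gives
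\[
J^\al_m(\tau;z)=\sum_{k\mid\al}\frac{\ell-1}{k(\ell^k-1)}\STr\bigl(g^k\,|\,\gr^WV_{\al/k}\bigr).
\]
At $z=-1$ the fraction is $1/k^2$, and $g=T^m$.
\end{proof}

For $m=0$ this is the usual multiple cover formula for $\overline{DT}{}^\al(\tau)$. For $J^\al(\tau)$, a $k$-fold cover sees the $k^{\rm th}$ power of the monodromy.

\begin{ex}
Take the quiver with one loop and $W=x^r$, $r\ge3$, as in \cite{DM1}. Then $\A$ consists of modules over $\C[x]/(x^{r-1})$. We have $V_1=\phi_{x^r}$, and $V_k=0$ for $k>1$. The Milnor fibre is $r$ points, which the monodromy permutes cyclically. So at the simple module, $\nu_m=\STr(T^m\,|\,V_1)$ is $1-r$ if $r\mid m$, and 1 otherwise. Letting $r$ vary shows that each $\nu_m$ with $m\ge3$ differs in general from all other $\nu_{m'}$ with $m'\ge0$.

By \eqref{mc}, $J^k=(1-r)/k^2$ if $r\mid k$, and $J^k=1/k^2$ otherwise. The formula without monodromy, $J^k=\sum_{j\mid k}j^{-2}N_{k/j}$, would force $N_r=-1/r$, which is not an integer.
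\end{ex}

\section{A partial lift without vanishing cycles}
\label{s5}

We now drop Assumption \ref{ass}. Let $\K$ be $\C$ or $\overline{\mathbb F}_p$, and let $\A$ be any category as at the start of \S\ref{s2} which satisfies \eqref{num}. We also allow both specializations of \cite[Ex.~2.12]{J2}. So $\pi:\La^\circ\to\Q$ is evaluation at $z=\zeta$ for $\zeta=\pm1$, and $\Theta=\pi\circ\Up$ is the Euler characteristic or the sum of the virtual Betti numbers. The results quoted from \cite{J2} in \S\ref{s21}--\S\ref{s22} hold in this setting. Put $\wp=\zeta z$, so that $\pi(\wp)=1$, and let $\fm=(z-\zeta)\subset\La^\circ$ be the kernel of $\pi$.

In these terms $\Psi^\Om$ is a Lie algebra morphism modulo $\fm$. We replace $\fm$ by $\fm^2$.

\begin{thm}
There is a $\La^\circ$-linear map $\Psi':\cL^\circ\to B_\wp$ with $\pi\circ\Psi'=\Psi^\Om\circ\bar\Pi$ which induces a Lie algebra morphism $\cL^\circ\to B_\wp/\fm^2B_\wp$.
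\label{second}
\end{thm}

For a variety $R$, let $K_0(R)$ be the Grothendieck group, tensored with $\Q$, of mixed Hodge modules on $R$ if $\K=\C$. If $\K=\overline{\mathbb F}_p$, use instead mixed $l$-adic complexes on models of $R$ over finite fields, and take the direct limit. These groups are $\Q[\bL^{\pm1}]$-modules. They have operations $f^*,f_!,\boxtimes$, and a Verdier duality $\D$ with $\D(\bL F)=\bL^{-1}\D F$. Weights define a ring morphism $\Up:K_0(\Spec\K)\to\Q[z^{\pm1}]$ which extends the virtual Poincar\'e polynomial. A constructible function defines a class in $K_0(R)$, as a combination of constant sheaves extended by zero. Put $t=\bL-1$. We need two known facts.
\begin{itemize}
\item[(D1)] {\it If $e$ is a constructible function then $\D e\equiv e$ modulo $t$.} Over $\C$, resolution of singularities writes $e$ as a combination of classes $g_!1$, for $g:Y\to R$ proper and $Y$ smooth and connected, as in \cite{Bi}. For these $\D g_!1=\bL^{-\dim Y}g_!1$. Over $\overline{\mathbb F}_p$, take instead $g$ to be the inclusion of a smooth stratum. Then $\D g_!1=\bL^{-\dim Y}g_*1$, and $g_*\equiv g_!$ modulo $t$ by Laumon's theorem \cite{La}, \cite[\S 2]{IZ}.
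\item[(D2)] {\it Braden's theorem} \cite{Br,Ri}. Let $\K^\times$ act on $R$, with a linearized ample line bundle. Let $R^0$ be open and closed in the fixed locus, and $R^\pm$ the attracting and repelling loci of $R^0$. Let $h_\pm$ be $*$-pullback to $R^\pm$ followed by $!$-pushforward to $R^0$. Then $h_\pm\D F=\D h_\mp F$ for equivariant $F$. Braden's morphism is built from adjunctions, so this holds for mixed Hodge modules too.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\omega$ be the dualizing complex of $\fM$. On an open substack $[R/G]$ with $G$ special, its pullback to $R$ has class $\bL^{\dim G}\D1$, which is 1 modulo $t$ by (D1). We use the weight
\[
w=\tfrac12(1+\omega).
\]
For $\rho:U\to\fM$ set $I'(U)=\Up(H^*_c(U,\rho^*w))\in\Q[z^{\pm1}]$. The proof of Proposition \ref{ext} extends $I'$ to a $\La$-linear map $\cH\to\La$. Define $\Psi'(f)=\sum_\al I'((\Pi f)^\al)a^\al$, so that $\Psi'\an U=I'(U)b^\al\in B_\wp$. After stratifying $U$, the map $\rho$ lifts to some $R$ as above. Hence $I'(U)\equiv\Up(U)$ modulo $\ell-1$, and $\pi\circ\Psi'=\Psi^\Om\circ\bar\Pi$.

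Now fix $U\to\fM^\al$ and $V\to\fM^\be$, and put $n=\bar\chi(\al,\be)$. For $\gamma=\al,\be,\al+\be$ take the standard open substack $[R_\gamma/G_\gamma]\subseteq\fM^\gamma$. For quivers, $R_\gamma$ is the representation variety. For sheaves, it is the open part of a Quot scheme which parametrizes $k$-regular sheaves $Z$ with a basis of $H^0(Z(k))$. Here $k$ is so large that all sheaves in the families $U,V$ are $k$-regular. Stratifying, we may assume that $U$ and $V$ map to $R_\al$ and $R_\be$.

Let $\K^\times$ act on $R=R_{\al+\be}$ by scaling one of the two blocks of basis vectors. Then $R^0=R_\al\times R_\be$ is open and closed in the fixed locus. With a suitable choice of sign, $R^+$ parametrizes sequences $0\to X\to Z\to Y\to0$ with $[X]=\al$, $[Y]=\be$ and an adapted basis, and $R^-$ parametrizes sequences in the opposite order. So $R^+$ is a principal bundle over $R^0\times_{\fM^\al\times\fM^\be}\fE^{\al,\be}$ for the vector group of off-diagonal blocks, and similarly for $R^-$. This group has dimension $u$, where $\dim G_{\al+\be}=\dim G_\al+\dim G_\be+2u$. Put $H_\pm=\bL^{-u}h_\pm$. Then
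\begin{equation}
\begin{split}
I'([U]*[V])&=\Up\bigl(H^*_c(U\times V,H_+w)\bigr),\\
I'([V]*[U])&=\Up\bigl(H^*_c(U\times V,H_-w)\bigr).
\end{split}
\label{two}
\end{equation}

Let $e$ be the constructible function $(X,Y)\mapsto e(Y,X)$ on $R^0$, and let $F=\bL^{-e}\in K_0(R^0)$ be the class equal to $\bL^{-c}$ where $e=c$. The description of the fibres of $p$ in \S\ref{s21} and equation \eqref{num} give
\[
H_+1=F,\qquad H_-1=\bL^{-n}F.
\]
Put $\D_0=\bL^{\dim G_\al+\dim G_\be}\D$ on $K_0(R^0)$, so that $\D_01=\omega\boxtimes\omega$. By (D2) we have $H_\pm\omega=\D_0H_\mp1$. Therefore
\begin{equation}
H_+w=\tfrac12(F+\bL^n\D_0F),\qquad H_-w=\bL^{-n}H_+w.
\label{exact}
\end{equation}

Next we work modulo $t^2$. We have $F\equiv1-te$. As $\D$ takes $t$ to $-\bL^{-1}t$, (D1) gives $\D_0F\equiv\omega\boxtimes\omega+te$. The terms in $e$ cancel in \eqref{exact}, leaving
\[
H_+w\equiv\tfrac12(1+\omega\boxtimes\omega+nt).
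\]
Also $(1-\omega)\boxtimes(1-\omega)\equiv0$, so $w\boxtimes w\equiv\frac12(1+\omega\boxtimes\omega)$. Since $w\boxtimes w$ is 1 modulo $t$, we get $H_+w\equiv(1+\frac12nt)\,w\boxtimes w$ modulo $t^2$. Now $\wp^{\,n}\equiv1+\frac12n(\ell-1)$ modulo $\fm^2$, so \eqref{two} yields
\[
I'([U]*[V])\equiv\wp^{\,n}I'(U)I'(V)\quad\text{modulo $\fm^2$.}
\]
By \eqref{two} and \eqref{exact}, the equation $I'([V]*[U])=\ell^{-n}I'([U]*[V])$ holds exactly. So no precision is lost on dividing the commutator by $\ell-1$, and modulo $\fm^2B_\wp$ we have
\begin{align*}
\Psi'\bigl([\an U,\an V]\bigr)&=\frac{1-\ell^{-n}}{\ell-1}\,I'([U]*[V])\,b^{\al+\be}\\
&\equiv\frac{\wp^{\,n}-\wp^{-n}}{\ell-1}\,I'(U)I'(V)\,b^{\al+\be}.
\end{align*}
By \eqref{brk} this is $[\Psi'\an U,\Psi'\an V]$. The theorem follows by bilinearity.
\end{proof}

We have not been able to settle the following, which would contain both Theorem \ref{second} and the case $m=1$ of Theorem \ref{main}.

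\begin{quest}
Does \eqref{num} alone imply that $\Psi^\Om$ is the classical limit of an algebra morphism, in every characteristic and for all coefficients allowed in \cite[Assumption 2.11]{J2}, after adjoining $\ell^{1/2}$?
\end{quest}

\end{document}
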